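\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\hl}{h_{\mathrm{loop}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\one}{\mathbf{1}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\bd{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Pressure and metric compactifications of countable Markov shifts}
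\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37B10, 28D20, 46T20}
\keywords{Topological pressure, countable Markov shifts, compactifications}

\begin{abstract}
A totally bounded metric on the alphabet of a finite entropy countable Markov shift determines a compactification of the shift. Iommi and Todd proved that this leaves the pressure unchanged if the alphabet is sectorially arranged, and conjectured that no such hypothesis is needed. We show that the conjecture fails for every such shift. We replace their hypothesis by a necessary and sufficient condition, which comes from an exact formula for the largest difference between the two pressures. Every shift of entropy less than $\log k$ admits a counterexample in which only $k$ points are added to the alphabet, and the threshold $\log k$ is optimal. Generic differentiability of the pressure nevertheless holds for every metric, and even in the space of all bounded continuous functions.
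\end{abstract}

\maketitle

\section{Introduction}

The pressure entered dynamics from statistical mechanics, and for continuous maps of compact metric spaces it is well understood. It can be computed by counting orbits or by maximising free energy, and its derivatives describe equilibrium measures, see \cite[Chapter 9]{W2}. Without compactness the various definitions need not agree. A natural remedy is to embed the system in a compact one, and one then has to know whether the pressure has changed in the process.

We study this question for a transitive countable Markov shift (CMS) $(\Sigma,\sigma)$ with an infinite set of vertices $V$. Its pressure is
\[
P_\Sigma(\phi)=\sup\left\{h(\mu)+\int\phi\,d\mu:\mu\in\M_\Sigma\right\},
\]
where $\M_\Sigma$ is the set of invariant probability measures. A totally bounded metric $\rho$ on $V$ induces a metric $d$ on $\Sigma$, see \eqref{eq:metric}, whose completion $\bar\Sigma$ is compact. The functions in the space $UC_d(\Sigma)$ of bounded uniformly continuous functions extend to $\bar\Sigma$, where they have a topological pressure $P_{\bar\Sigma}\ge P_\Sigma$. The identity at issue is
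\begin{equation}\label{eq:main}
P_\Sigma(\phi)=P_{\bar\Sigma}(\phi)\quad\text{for every }\phi\in UC_d(\Sigma).
\end{equation}
If $\Sigma$ has infinite entropy then both sides are infinite, so only finite entropy is of interest. Iommi and Todd \cite[Theorem 1.1]{IT} proved \eqref{eq:main} when $V$ is \emph{sectorially arranged}, a condition under which the added dynamics consists of fixed points. They conjectured that \eqref{eq:main} holds for every totally bounded $\rho$ \cite[Conjecture 5.7]{IT}.

Our first result determines when \eqref{eq:main} holds, and by how much it can fail. Let $\bd V$ be the set of points added to $V$ by completion, and let $\Lambda\subset\bar\Sigma$ be the subsystem of sequences with all entries in $\bd V$. The \emph{loop entropy} $\hl(\nu)$ of an invariant measure $\nu$ on $\bar\Sigma$ is the exponential growth rate of the number of loops, based at a fixed vertex of the original graph, whose statistics are close to $\nu$ (Definition~\ref{def:loop}). Define the \emph{defect} of $\rho$ by
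\[
\Delta(\rho)=\sup\left\{P_{\bar\Sigma}(\phi)-P_\Sigma(\phi):\phi\in UC_d(\Sigma)\right\}\in[0,\infty].
\]

\begin{theorem}\label{thm:criterion}
Let $(\Sigma,\sigma)$ be a finite entropy transitive CMS and let $\rho$ be totally bounded. Then
\begin{equation}\label{eq:defect}
\Delta(\rho)=\max\Big\{0,\ \sup\big\{h(\nu)-\hl(\nu):\nu\in\M_\Lambda\text{ ergodic}\big\}\Big\}.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item the identity \eqref{eq:main} holds;
\item $h(\nu)\le\hl(\nu)$ for every ergodic $\nu\in\M_\Lambda$;
\item $(\Sigma,\sigma)$ is interior rich for $\rho$ (Definition~\ref{def:rich}).
\end{enumerate}
\end{theorem}

The implication (3)$\Rightarrow$(1) was noted in \cite{IT}. If the edges of the graph become $\rho$-short at infinity, then (2) reduces to a geometric condition, see Corollary~\ref{cor:short}. This contains the sectorial case, and also examples such as $\Z^2$ with its circle at infinity.

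The conjecture is false. A counterexample is the birth and death chain on $\N$, with a metric that separates the residues modulo $3$, see Section~\ref{ssec:bd}. Our second result shows that no assumption on the shift can rescue it, and finds the optimal entropy threshold for a counterexample with given boundary. Here $h_\infty\le\htop(\Sigma)$ is the entropy at infinity, and $\log\#K=\infty$ if $K$ is infinite.

\begin{theorem}\label{thm:threshold}
Let $K$ be a non-empty compact metric space.
\begin{enumerate}
\item Every finite entropy transitive CMS admits a totally bounded $\rho$ for which $\bd V$ is homeomorphic to $K$ and $\Lambda=(\bd V)^{\N_0}$. For this metric
\[
\htop(\bar\Sigma)=\max\{\htop(\Sigma),\log\#K\}\quad\text{and}\quad\Delta(\rho)\ge\log\#K-h_\infty.
\]
In particular \eqref{eq:main} fails if $\htop(\Sigma)<\log\#K$.
\item If $K$ is finite and $\eps>0$, then there is a locally compact topologically mixing CMS with $\htop(\Sigma)<\log\#K+\eps$ on which \eqref{eq:main} holds for every totally bounded $\rho$ with $\#\bd V\le\#K$.
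\end{enumerate}
\end{theorem}

Thus every shift has a counterexample with $\lfloor e^{\htop(\Sigma)}\rfloor+1$ boundary points, but no fixed finite number of boundary points serves for all shifts. We do not decide the borderline case, that is, whether the shift in (2) can have entropy exactly $\log\#K$ when $\#K\ge2$. On every shift the metrics satisfying \eqref{eq:main} are nowhere dense, see Corollary~\ref{cor:generic}.

In \cite{IT} the identity \eqref{eq:main} is used to prove that $P_\Sigma$ is differentiable at most points of $UC_d(\Sigma)$. That conclusion survives, and it does not even require a compactification.

\begin{theorem}\label{thm:diff}
Let $(\Sigma,\sigma)$ be a finite entropy transitive CMS. Let $B$ be either $C_b(\Sigma)$ or $UC_d(\Sigma)$, where $\rho$ need not be totally bounded. Then there is a dense $G_\delta$ subset of $B$ at each point of which $P_\Sigma$ is Gateaux differentiable and there is exactly one equilibrium measure. If $B=UC_d(\Sigma)$ with $\rho$ totally bounded, then $P_\Sigma$ is also Gateaux differentiable outside an Aronszajn null set.
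\end{theorem}

Metric compactifications of CMS go back to Gurevich \cite{Gu2} and Walters \cite{W1}. The case in which $\bd V$ is a single point was treated by Zargaryan \cite{Z} and by Gurevich and Savchenko \cite{GS}. For that compactification Iommi and Velozo \cite{IV} described the invariant measures and proved a dual variational principle, and Iommi, Riquelme and Velozo \cite{IRV} proved a large deviation upper bound for periodic points. Theorem~\ref{thm:criterion} rests on the same convex duality, and loop entropy is an instance of the microcanonical entropy of Ruelle and Lanford \cite{La}. It has long been known that the entropy of a non-compact system depends on the metric \cite{HK} and behaves badly under coding \cite{Pe}. For coded shifts, which are closures of labelled countable graphs, the contribution of the added points is studied by Pavlov \cite{Pa} and by Kucherenko, Schmoll and Wolf \cite{KSW}, who prescribe the added subshift. For the canonical compactifications of Fiebig and Fiebig \cite{FF}, the possible boundaries are characterised in \cite{F}. In those realisation results the graph is built to fit the boundary. In Theorem~\ref{thm:threshold}(1) the graph is given, and part (2) has to control all metrics on one graph.

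Throughout, $\M_X$ denotes the space of invariant Borel probability measures of a system $X$, with the weak* topology, and $C_b(X)$ the space of bounded continuous functions with the supremum norm $\|\cdot\|$. We write $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$ and $\log0=-\infty$. With $H(t)=-t\log t-(1-t)\log(1-t)$, we will use the standard bound $\sum_{r\le tn}\binom nr\le e^{nH(t)}$ for $0<t\le1/2$.

\section{Countable Markov shifts: preliminaries}

Consider a directed graph on a countably infinite set $V$, and write $u\to v$ if there is an edge from $u$ to $v$. The associated CMS is the left shift $\sigma$ on
\[
\Sigma=\left\{x\in V^{\N_0}:x_i\to x_{i+1}\text{ for all }i\ge0\right\}.
\]
A \emph{path} of length $n$ is a word $w_0\cdots w_{n-1}$ with $w_i\to w_{i+1}$ for $i<n-1$. It is \emph{simple} if its vertices are distinct, and it is a \emph{loop at $v$} if $w_0=v$ and $w_{n-1}\to v$. We identify the loops at $v$ of length $n$ with the points of
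\[
\Per_n(v)=\{x\in\Sigma:\sigma^nx=x,\ x_0=v\}.
\]
Such a point carries the \emph{periodic measure} $\mu_x=\frac1n\sum_{i<n}\delta_{\sigma^ix}$. For $F\subset V$ let $[F]=\{x\in\Sigma:x_0\in F\}$.

We always assume that $\Sigma$ is transitive, that is, any vertex can be joined to any other by a path, and that $\htop(\Sigma):=P_\Sigma(0)$ is finite. As in \cite{ITV}, the \emph{entropy at infinity} $h_\infty$ is the supremum of $\limsup_nh(\mu_n)$ over all sequences in $\M_\Sigma$ such that $\mu_n(Z)\to0$ for every cylinder $Z$.

\subsection{Metrics and compactifications}

By a metric on $V$ we mean a metric $\rho:V\times V\to[0,1]$ for which every vertex is isolated. Fix $\theta\in(0,1)$ and put
\begin{equation}\label{eq:metric}
d(x,y)=\sum_{n\ge0}\theta^n\rho(x_n,y_n).
\end{equation}
This metric generates the cylinder topology, and the indicator function of each cylinder belongs to $UC_d(\Sigma)$.

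If $\rho$ is totally bounded, then the completion $\bar V=V\sqcup\bd V$ is compact and the vertices are isolated in it. Hence, for each $\delta>0$, only finitely many vertices are at distance at least $\delta$ from $\bd V$. The completion $\bar\Sigma$ is the closure of $\Sigma$ in $\bar V^{\N_0}$, the shift acts on it continuously, and we identify $UC_d(\Sigma)$ with $C(\bar\Sigma)$. We call
\[
\Lambda=\bar\Sigma\cap(\bd V)^{\N_0}
\]
the \emph{boundary system}. It is compact and $\sigma\Lambda\subset\Lambda$. We regard $\M_\Sigma$ and $\M_\Lambda$ as subsets of $\M_{\bar\Sigma}$.

\subsection{Periodic points}

Let $\var_n\phi$ be the supremum of $|\phi(x)-\phi(y)|$ over all $x,y\in\Sigma$ which agree in their first $n$ entries. If $\phi\in UC_d(\Sigma)$ then $\var_n\phi\to0$. Consequently
\begin{equation}\label{eq:dist}
|S_n\phi(x)-S_n\phi(y)|\le\sum_{j=1}^n\var_j\phi=o(n)\quad\text{if }x_i=y_i\text{ for all }i<n.
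\end{equation}
Put $Z_n(\phi,v)=\sum_{x\in\Per_n(v)}e^{S_n\phi(x)}$. For every vertex $v$ and every $\phi\in UC_d(\Sigma)$,
\begin{equation}\label{eq:gurevich}
P_\Sigma(\phi)=\limsup_{n\to\infty}\frac1n\log Z_n(\phi,v).
\end{equation}
For bounded functions depending on finitely many coordinates, this is a case of the variational principle of Gurevich and Sarig, see \cite{Gu1,S,IJT}, and \cite[Section 2.2]{IJV} for the statement for transitive shifts. It extends to $UC_d(\Sigma)$ because both sides are $1$-Lipschitz in $\phi$ and $\var_n\phi\to0$. Since loops can be concatenated, \eqref{eq:gurevich} gives
\begin{equation}\label{eq:count}
\#\Per_n(v)\le e^{n\htop(\Sigma)}\quad\text{for all }n\text{ and }v.
\end{equation}

\subsection{Structure of the boundary}

The last part of the next lemma is essentially \cite[Lemma 4.8]{IT}.

\begin{lemma}\label{lem:structure}
Let $F\subset V$ be finite and non-empty, and let $n\in\N$.
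\begin{enumerate}
\item Only finitely many paths of length at most $n$ start and end in $F$.
\item All but finitely many vertices are the first or last vertex of a simple path of length $n$ which avoids $F$.
\item If $\rho$ is totally bounded, then $\Lambda\ne\emptyset$ and every ergodic measure on $\bar\Sigma$ is carried by $\Sigma$ or by $\Lambda$. In particular $P_{\bar\Sigma}=\max\{P_\Sigma,P_\Lambda\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths from $u$ to $v$ can all be closed into loops using one fixed path from $v$ to $u$. So (1) follows from \eqref{eq:count}.

By (1), all but finitely many vertices $v\notin F$ lie on no path of length at most $2n$ from $F$ to $F$. For such a $v$, take a shortest path from $F$ to $v$ and a shortest path from $v$ to $F$. Each is simple and meets $F$ in a single endpoint, and one of them has at least $n$ vertices outside $F$. This proves (2).

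By (2) and compactness, $\Lambda\neq\emptyset$. Let $x\in\bar\Sigma$ have $x_i,x_j\in V$, where $i<j$. Points of $\Sigma$ near $x$ have the same entries as $x$ at $i$ and $j$, so by (1) they have only finitely many possible words in between. Hence $x_i\cdots x_j$ is a path in $V$. Now let $\nu$ be ergodic. If $\nu\{x:x_0\in V\}=0$ then $\nu(\Lambda)=1$. Otherwise, by Poincar\'e recurrence, almost every point with $x_0\in V$ has infinitely many entries in $V$, and so lies in $\Sigma$. Since $\sigma\Sigma\subset\Sigma$, ergodicity gives $\nu(\Sigma)=1$. Finally, the pressure of a compact system is the supremum of $h(\nu)+\int\phi\,d\nu$ over ergodic measures \cite[Corollary 9.10.1]{W2}.
\end{proof}

\section{Loop entropy}

In this section $\rho$ is totally bounded. We prove Theorem~\ref{thm:criterion} and then specialise it to a class of metrics which contains the sectorial ones.

\begin{definition}\label{def:loop}
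Fix a vertex $a$. For $U\subset\M_{\bar\Sigma}$ let $N_n(U)$ be the number of $x\in\Per_n(a)$ with $\mu_x\in U$. The \emph{loop entropy} of $\nu\in\M_{\bar\Sigma}$ is
\[
\hl(\nu)=\inf_{U\ni\nu}\ \limsup_{n\to\infty}\frac1n\log N_n(U),
\]
where $U$ ranges over the open neighbourhoods of $\nu$.
\end{definition}

Directly from the definition, $\hl$ is upper semi-continuous and takes values in $\{-\infty\}\cup[0,\htop(\Sigma)]$. The next result is a variational principle on the compactification which is valid for every metric. It also shows that $\hl$ does not depend on $a$.

\begin{proposition}\label{prop:duality}
For every $\phi\in C(\bar\Sigma)$,
\begin{equation}\label{eq:vp}
P_\Sigma(\phi)=\max\left\{\hl(\nu)+\int\phi\,d\nu:\nu\in\M_{\bar\Sigma}\right\}.
\end{equation}
For every $\nu\in\M_{\bar\Sigma}$,
\begin{equation}\label{eq:dual}
\hl(\nu)=\inf_{\phi\in C(\bar\Sigma)}\left\{P_\Sigma(\phi)-\int\phi\,d\nu\right\}
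=\inf_{U\ni\nu}\ \sup\{h(\mu):\mu\in U\cap\M_\Sigma\}.
\end{equation}
\end{proposition}

\begin{proof}
The first claim is the usual argument for Varadhan's lemma. Given $\nu$ and $\eps>0$, let $U=\{\mu:\int\phi\,d\mu>\int\phi\,d\nu-\eps\}$. Then $Z_n(\phi,a)\ge N_n(U)e^{n(\int\phi\,d\nu-\eps)}$, so \eqref{eq:gurevich} gives $P_\Sigma(\phi)\ge\hl(\nu)+\int\phi\,d\nu$. Conversely, let $s$ exceed the supremum of these numbers. Every $\nu$ has an open neighbourhood $U$ with
\[
\limsup_{n\to\infty}\frac1n\log N_n(U)+\sup_{\mu\in U}\int\phi\,d\mu<s.
\]
Finitely many of these cover $\M_{\bar\Sigma}$, so $P_\Sigma(\phi)\le s$. The supremum is attained by upper semi-continuity.

We next show that $\hl$ is concave. Let $\nu=(\nu_1+\nu_2)/2$, and take real numbers $s_i<\hl(\nu_i)$. Any neighbourhood $U$ of $\nu$ contains a set of the form
\[
\left\{\mu:\left|\int\psi_j\,d\mu-\int\psi_j\,d\nu\right|<2\eps\text{ for }1\le j\le r\right\},\qquad\psi_j\in C(\bar\Sigma).
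\]
Define $U_i$ in the same way, with $\nu_i$ and $\eps$ in place of $\nu$ and $2\eps$. Choose $n_i$ such that $N_{n_i}(U_i)\ge e^{n_is_i}$, and so large that the bound in \eqref{eq:dist} is less than $\eps n_i$ for every $\psi_j$. Concatenate $mn_2$ of the loops counted by $N_{n_1}(U_1)$, followed by $mn_1$ of those counted by $N_{n_2}(U_2)$. By \eqref{eq:dist} the resulting loop has its periodic measure in $U$. Hence
\[
N_{2mn_1n_2}(U)\ge e^{mn_1n_2(s_1+s_2)}\quad\text{for all }m\in\N,
\]
and $\hl(\nu)\ge(s_1+s_2)/2$. Thus $\hl$ is midpoint concave, and being upper semi-continuous it is concave.

Let $g:\M_{\bar\Sigma}\to[-\infty,\infty)$ be concave, upper semi-continuous and not identically $-\infty$. The Fenchel--Moreau theorem \cite[Lemma 4.5.8]{DZ} states that
\[
g(\nu)=\inf_{\phi\in C(\bar\Sigma)}\left\{g^*(\phi)-\int\phi\,d\nu\right\},\quad\text{where}\quad g^*(\phi)=\sup_\mu\left\{g(\mu)+\int\phi\,d\mu\right\}.
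\]
Taking $g=\hl$ and using \eqref{eq:vp} gives the first equality in \eqref{eq:dual}. Now let $g(\nu)$ be the last expression in \eqref{eq:dual}. This function is upper semi-continuous, and it is concave because $\M_\Sigma$ is convex and entropy is affine. Since $\mu\mapsto\int\phi\,d\mu$ is continuous, $g^*=P_\Sigma$. The second equality follows.
\end{proof}

The following notion is taken from \cite[Definition 4.6]{IT}.

\begin{definition}\label{def:rich}
The shift is \emph{interior rich} for $\rho$ if, given $\nu\in\M_\Lambda$, $\phi\in C(\bar\Sigma)$ and $\eps>0$, some $\mu\in\M_\Sigma$ satisfies both $h(\mu)>h(\nu)-\eps$ and $\int\phi\,d\mu>\int\phi\,d\nu-\eps$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:structure}(3), $\Delta(\rho)$ is the larger of $0$ and
\[
\sup_{\nu}\ \sup_{\phi}\left\{h(\nu)+\int\phi\,d\nu-P_\Sigma(\phi)\right\},
\]
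where $\nu$ ranges over the ergodic measures on $\Lambda$. By \eqref{eq:dual} the inner supremum is $h(\nu)-\hl(\nu)$. This proves \eqref{eq:defect}, and with it the equivalence of (1) and (2).

Assume (1) and let $\nu\in\M_\Lambda$. Then $h(\nu)\le P_\Sigma(\phi)-\int\phi\,d\nu$ for every $\phi$. By \eqref{eq:dual}, $h(\nu)$ is finite and every neighbourhood of $\nu$ contains some $\mu\in\M_\Sigma$ with $h(\mu)>h(\nu)-\eps$. This gives (3). Finally, (3) implies $P_\Lambda\le P_\Sigma$, and hence (1).
\end{proof}

Formula \eqref{eq:defect} exhibits two obstructions to \eqref{eq:main}. A measure on the boundary may not be approached by loops at all, or it may be approached by too few of them.

\begin{corollary}\label{cor:bounds}
If some ergodic $\nu\in\M_\Lambda$ is not a limit of periodic measures of $\Sigma$, then $\Delta(\rho)=\infty$. Otherwise $\Delta(\rho)\le\htop(\Lambda)$. In either case $\Delta(\rho)\ge\htop(\Lambda)-h_\infty$.
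\end{corollary}

\begin{proof}
If $\nu$ is not such a limit then $\hl(\nu)=-\infty$ by definition. If it is, then $\hl(\nu)\ge0$ by \eqref{eq:dual}. A sequence in $\M_\Sigma$ which converges to $\nu\in\M_\Lambda$ tends to zero on every cylinder, since $\{x\in\bar\Sigma:x_0=v\}$ is closed and $\nu$-null for each vertex $v$. So \eqref{eq:dual} also gives $\hl(\nu)\le h_\infty$. Now apply \eqref{eq:defect}.
\end{proof}

\subsection{Sectors and short edges}

If $V$ is sectorially arranged \cite[Definition 5.1]{IT}, then for every $\eps>0$ the complement of some finite set is covered by sectors of diameter less than $\eps$, no two of which are joined by an edge. The only consequence we need is the following.
\begin{itemize}
\item[(S)] For every $\eps>0$ there is a finite set $F\subset V$ such that every path avoiding $F$ has diameter less than $\eps$.
\end{itemize}

\begin{definition}
The metric $\rho$ has \emph{short edges} if for every $\eps>0$ there is a finite set $F\subset V$ such that $\rho(u,v)<\eps$ whenever $u\to v$ and $u,v\notin F$.
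\end{definition}

\begin{corollary}\label{cor:short}
Suppose that $\rho$ has short edges. Then \eqref{eq:main} is equivalent to the following condition, and $\Delta(\rho)=\infty$ when it fails.
\begin{itemize}
\item[(L)] For every $\xi\in\bd V$ and $\eps>0$, some loop has a proportion at least $1-\eps$ of its entries within distance $\eps$ of $\xi$.
\end{itemize}
Condition {\rm(L)} holds if {\rm(S)} holds. It also holds if the graph is symmetric, that is, if $u\to v$ implies $v\to u$.
\end{corollary}

\begin{proof}
Since edges are short, every point of $\Lambda$ is a constant sequence. Conversely, let $\xi\in\bd V$ and $n\in\N$. Apply Lemma~\ref{lem:structure}(2) to a finite set outside which all edges are shorter than $1/n^2$, and to a vertex close to $\xi$. We obtain a path of length $n$ within distance $2/n$ of $\xi$. Hence $\underline\xi=(\xi,\xi,\ldots)\in\Lambda$. So $\htop(\Lambda)=0$, and the ergodic measures on $\Lambda$ are the $\delta_{\underline\xi}$.

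A sequence of invariant measures converges to $\delta_{\underline\xi}$ if and only if the distributions of $x_0$ converge to $\delta_\xi$. Thus (L) says that every $\delta_{\underline\xi}$ is a limit of periodic measures of $\Sigma$, and Corollary~\ref{cor:bounds} gives the first statement.

In a symmetric graph, a path of length $2$ near $\xi$ is already a loop as required in (L). Suppose instead that (S) holds, with a non-empty set $F$ corresponding to $\eps/2$. Choose $L$ such that any two vertices of $F$ are joined by a path of length at most $L$. Given $n$, Lemma~\ref{lem:structure}(1) provides a vertex $v\notin F$, within $\eps/2$ of $\xi$, such that all paths from $F$ to $F$ through $v$ have length greater than $n$. Take one which meets $F$ only at its ends, and close it up using at most $L$ further vertices. All but at most $L+2$ entries of this loop are within $\eps$ of $\xi$. Taking $n$ large gives (L).
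\end{proof}

Since (S) implies short edges, this contains \cite[Theorem 1.1]{IT}.

\section{Full shifts on the boundary}

In this section we prove the first part of Theorem~\ref{thm:threshold}. Identify $V$ with $\N$, and let $K$ be a compact space with a metric $\kappa\le1$. Any map $c:V\to K$ defines a totally bounded metric
\begin{equation}\label{eq:rhoc}
\rho_c(u,v)=\frac12\left(\left|\frac1u-\frac1v\right|+\kappa(c(u),c(v))\right).
\end{equation}
The embedding $v\mapsto(1/v,c(v))$ in $[0,1]\times K$ identifies $\bd V$ with the set of limits of subsequences of $(c(v))_{v\in\N}$. For a path $w$ we write $c(w)$ for the word obtained by applying $c$ to each entry.

\begin{lemma}\label{lem:universal}
Let $Q$ be a non-empty countable set. There is a map $c:V\to Q$ such that every finite word over $Q$ equals $c(w)$ for infinitely many pairwise disjoint paths $w$.
\end{lemma}

\begin{proof}
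List the finite words over $Q$ as $u^1,u^2,\ldots$, with each word appearing infinitely often. By Lemma~\ref{lem:structure}(2) we can choose inductively pairwise disjoint simple paths $w^j$ of the same lengths as the $u^j$. Define $c$ on these paths by $c(w^j)=u^j$, and arbitrarily elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
Rescale the metric of $K$ so that $\kappa\le1$. Apply Lemma~\ref{lem:universal} to a countable dense subset of $K$, and let $\rho=\rho_c$. Then $\bd V=K$. Given $y\in K^{\N_0}$ and $n\in\N$, there is a path $w$ of length $n$ which avoids $\{1,\ldots,n\}$ and satisfies $\kappa(c(w_i),y_i)<1/n$ for all $i<n$. Extend it to a point of $\Sigma$. As $n\to\infty$ these points converge to $y$. Hence $\Lambda=K^{\N_0}$, which has entropy $\log\#K$. The remaining claims follow from Lemma~\ref{lem:structure}(3) and Corollary~\ref{cor:bounds}.
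\end{proof}

The same lemma shows that failure is typical, and that it cannot be avoided by using compactifications of another kind.

\begin{corollary}\label{cor:generic}
Let $(\Sigma,\sigma)$ be a finite entropy transitive CMS and let $M>0$.
\begin{enumerate}
\item In the space of totally bounded metrics on $V$, with the uniform distance, there is an open and dense set on which $\htop(\bar\Sigma)>\htop(\Sigma)+M$.
\item There is a function $\phi:\Sigma\to[0,1]$, depending only on $x_0$, with the following property. If $X$ is any compact metric dynamical system which contains $(\Sigma,\sigma)$ and to which $\phi$ extends continuously, then $P_X(\phi)>P_\Sigma(\phi)+M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $k$ with $\log k>\htop(\Sigma)+M+1$, and let $c:V\to\{1,\ldots,k\}$ be given by Lemma~\ref{lem:universal}. Suppose that, in some compact system containing $\Sigma$, any two points of $\Sigma$ with different values of $c(x_0)$ are more than $\delta>0$ apart. Then for every $n$ there is an $(n,\delta)$-separated subset of $\Sigma$ with $k^n$ points, so the system has entropy at least $\log k$.

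For (1), the condition $\inf\{\rho(u,v):c(u)\ne c(v)\}>0$ is open. It is dense because $(1-t)\rho+t\rho_c$ satisfies it for all $t\in(0,1)$. For (2) take $\phi(x)=c(x_0)/k$. A continuous extension to $X$ is uniformly continuous, which provides $\delta$. As $\phi\ge0$ on the separated sets, $P_X(\phi)\ge\log k$, whereas $P_\Sigma(\phi)\le\htop(\Sigma)+1$.
\end{proof}

\section{Optimality of the threshold}

We now prove the second part of Theorem~\ref{thm:threshold}. The idea is to build a graph in which every path splits, at every scale, into pieces that can be closed up immediately. We arrange that each piece has many more closings than there are ways for the metric to look along it.

Let $k=\#K$ and $\lambda=\log k+\eps/2$. Choose an even integer $q\ge4$ so large that
\begin{equation}\label{eq:q}
\frac{k\log2}{q-1}\le\frac\eps4\quad\text{and}\quad2H(1/q)+\frac{\log2}q<\frac\eps2.
\end{equation}

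\subsection{The graph}

A \emph{block} is a set of integers
\[
I=\{iq^j,iq^j+1,\ldots,(i+1)q^j-1\},\qquad i\ge0,\ j\ge1.
\]
Any two blocks are nested or disjoint. To each block $I$ we attach a set $R_I$ of $\lceil e^{\lambda|I|}\rceil$ new vertices, called \emph{return vertices}. The vertex set is $V=\N_0\sqcup\bigsqcup_IR_I$, and the edges are
\[
n\to n+1\quad(n\in\N_0),\qquad\max I\to r\to\min I\quad(r\in R_I).
\]

\begin{lemma}\label{lem:graph}
This CMS is locally compact and topologically mixing, and its entropy is less than $\log k+\eps$.
\end{lemma}

\begin{proof}
Each integer is the maximum of only finitely many blocks, so each vertex has finitely many successors and $\Sigma$ is locally compact. The blocks containing $0$ give transitivity. They also give loops at $0$ of the coprime lengths $q+1$ and $q^2+1$, hence mixing.

Consider a loop at $0$ of length $n$ which makes $r$ visits to return vertices, belonging to the blocks $I_1,\ldots,I_r$. A passage through $R_I$ takes two steps and descends by $|I|-1$, and every other step ascends by one. Hence $n=\sum_s(|I_s|+1)$, and so $r\le n/q$. The loop is determined by the times of these visits, the sizes $|I_s|$, and the choice of an element of each $R_{I_s}$. There are at most $\binom nr$, $\binom nr$ and $2^re^{\lambda n}$ possibilities for these data, respectively. Therefore
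\[
\#\Per_n(0)\le e^{2nH(1/q)}\,2^{n/q}e^{\lambda n},
\]
and the claim follows from \eqref{eq:gurevich} and \eqref{eq:q}.
\end{proof}

For a block $I$ let $G_I=I\cup\bigcup_{J\subsetneq I}R_J$, a finite set disjoint from $R_I$. A \emph{crossing} of $I$ is a path in $G_I$ from $\min I$ to $\max I$.

\begin{lemma}\label{lem:split}
Let $N=q^j$ with $j\ge1$. Every path can be written as
\[
e_0w^1e_1w^2\cdots w^pe_p,\qquad p\ge0,
\]
where each $e_i$ is empty or a single vertex, each $w^i$ is a path in $G_{I_i}$ for a block $I_i$ of size $N$, and $w^i$ is a crossing of $I_i$ for $1<i<p$. Moreover, every path in $G_I$ extends to a crossing of $I$ by adding at most $|I|$ vertices at each end.
\end{lemma}

\begin{proof}
The sets $G_I$ with $|I|=N$ are pairwise disjoint. The remaining vertices are return vertices, no two of which are adjacent. Since blocks are nested or disjoint, every edge entering $G_I$ from outside ends at $\min I$, and every edge leaving $G_I$ starts at $\max I$. So we may take the $w^i$ to be the maximal subpaths which stay in a single $G_I$. For the last claim, prepend the consecutive integers starting from $\min I$ and append those ending at $\max I$.
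\end{proof}

\subsection{Comparing the pressures}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
Let $\rho$ be totally bounded with $\#\bd V\le k$, let $\phi\in C(\bar\Sigma)$, and let $\eta>0$. By Lemma~\ref{lem:structure}(3) it suffices to show that $P_\Lambda(\phi)\le P_\Sigma(\phi)+3\eta$.

\emph{Step 1: colours and weights.} For $v\in\bar V$ let $c(v)$ be a nearest point of $\bd V$, which we call the colour of $v$. Extend $\phi$ continuously to $\bar V^{\N_0}$. By uniform continuity there are $m\in\N$, a function $f:(\bd V)^m\to\R$ and a finite set $F\subset V$ such that
\begin{equation}\label{eq:approx}
|\phi(x)-f(c(x_0),\ldots,c(x_{m-1}))|\le\eta\quad\text{if }x\in\bar\Sigma\text{ and }x_0,\ldots,x_{m-1}\notin F.
\end{equation}
Put $g=f-P_\Sigma(\phi)-2\eta$ and $C=e^{m\|g\|}$. For a word $u=u_0\cdots u_{n-1}$ over $\bd V$, possibly empty, define
\[
W(u)=\exp\sum_{0\le i\le n-m}g(u_i,\ldots,u_{i+m-1}).
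\]
Then
\begin{equation}\label{eq:mult}
C^{-1}W(u)W(u')\le W(uu')\le CW(u)W(u'),
\end{equation}
and $C^{-1}\le W(\xi)\le C$ for single letters $\xi$. For a path $w$ write $W(w)=W(c(w))$.

Let $\mathcal L$ be the set of finite words occurring in the subshift $\Lambda$. We will prove that
\begin{equation}\label{eq:goal}
\sum_{u\in\mathcal L}W(u)<\infty.
\end{equation}
This implies $P_\Lambda(g)\le0$. By \eqref{eq:approx} it then follows that $P_\Lambda(\phi)\le P_\Sigma(\phi)+3\eta$, as required.

\emph{Step 2: the crossings of one block.} Call a block $I$ \emph{far} if $G_I\cup R_I$ avoids $F$. Let $A_I$ be the sum of $W(w)$ over all crossings $w$ of $I$. We claim that
\begin{equation}\label{eq:crossing}
A_I\le C^3e^{-\lambda|I|}\quad\text{for every far block }I.
\end{equation}
Given crossings $w^1,\ldots,w^p$ of $I$ and vertices $r_1,\ldots,r_p\in R_I$, the word $w^1r_1\cdots w^pr_p$ is a loop at $\min I$ which avoids $F$. Different choices give different words, because $R_I\cap G_I=\emptyset$. Let $x\in\Per_n(\min I)$ be the corresponding point. By \eqref{eq:approx} and \eqref{eq:mult},
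\[
e^{S_n\phi(x)-n(P_\Sigma(\phi)+\eta)}\ge C^{-1}W(w^1r_1\cdots w^pr_p)\ge C^{-3p}\prod_{i=1}^pW(w^i).
\]
Summing over all choices and using \eqref{eq:gurevich}, we obtain
\[
\sum_{p\ge1}\left(C^{-3}A_I\,\#R_I\right)^p\le\sum_{n\ge1}e^{-n(P_\Sigma(\phi)+\eta)}Z_n(\phi,\min I)<\infty.
\]
Hence $C^{-3}A_I\,\#R_I<1$, which gives \eqref{eq:crossing}.

\emph{Step 3: all blocks of one size.} Let $E=1+kC$. Since $C$ does not depend on the block, we can fix $N=q^j$ so large that
\begin{equation}\label{eq:N}
C^5Ee^{-\eps N/4}<1.
\end{equation}
The \emph{type} of a block $I$ of size $N$ is the list of the colours of its $N$ integers, together with the sets $c(R_J)\subset\bd V$ for the blocks $J\subsetneq I$, indexed by the position of $J$ in $I$. There are at most $N/(q-1)$ such $J$. So by \eqref{eq:q} the number of types is at most
\[
k^N2^{kN/(q-1)}\le e^{(\lambda-\eps/4)N}.
\]
If two blocks have the same type, then their crossings produce the same set of colour words.

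Let $\mathcal C$ be the set of words $c(w)$, where $w$ is a crossing of a far block of size $N$. Choose one far block of each type that occurs among these blocks, and apply \eqref{eq:crossing} to it. This gives
\begin{equation}\label{eq:C}
\sum_{u\in\mathcal C}W(u)\le C^3e^{-\eps N/4}.
\end{equation}
Let $\mathcal D$ be the set of words $c(w)$, where $w$ is any path in $G_I$ for a far block $I$ of size $N$. By Lemma~\ref{lem:split}, each word of $\mathcal D$ comes from a word of $\mathcal C$ by deleting at most $N$ letters at each end. Hence
\[
D:=\sum_{u\in\mathcal D}W(u)\le(N+1)^2e^{2N\|g\|}\sum_{u\in\mathcal C}W(u)<\infty.
\]

\emph{Step 4: the boundary words.} Every point of $\Lambda$ is a limit of points of $\Sigma$. So each $u\in\mathcal L$ is the colour word of a path which avoids any prescribed finite set. Only finitely many blocks of size $N$ are not far, so we may choose this path to avoid $G_I$ for all of them. By Lemma~\ref{lem:split},
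\[
u=e_0u^1e_1\cdots u^pe_p,
\]
where each $e_i$ has at most one letter, each $u^i$ belongs to $\mathcal D$, and $u^i\in\mathcal C$ for $1<i<p$. The words with at most one letter have total weight at most $E$. Thus \eqref{eq:mult} and \eqref{eq:C} give
\[
\sum_{u\in\mathcal L}W(u)\le E+C^2E^2D+\sum_{p\ge2}C^{2p}E^{p+1}D^2\left(C^3e^{-\eps N/4}\right)^{p-2}.
\]
The series converges by \eqref{eq:N}. This proves \eqref{eq:goal}, which together with Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\section{Differentiability of the pressure}

Recall that $P_\Sigma$ is \emph{Gateaux differentiable} at $\phi\in B$ if $t\mapsto P_\Sigma(\phi+t\psi)$ is differentiable at $0$ for every $\psi\in B$. When $\rho$ is totally bounded, $UC_d(\Sigma)=C(\bar\Sigma)$ is separable. Aronszajn's theorem (\cite{A}, \cite[Theorem 6.42]{BL}) states that a real Lipschitz function on a separable Banach space is Gateaux differentiable outside an Aronszajn null set. As $P_\Sigma$ is $1$-Lipschitz, this proves the last statement of Theorem~\ref{thm:diff}.

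In general $B$ is not separable, so Mazur's theorem, which is used in \cite{IT}, does not apply. We argue instead as in generic well-posedness results for optimisation problems \cite{CKR}. The main step is to show that mass generically does not escape. This is in the spirit of the density of strongly positive recurrent potentials, due to Cyr and Sarig \cite{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
We only use that $B$ is a closed subspace of $C_b(\Sigma)$ containing the indicator functions of cylinders. Write $P=P_\Sigma$ and
\[
\M(\phi,\delta)=\left\{\mu\in\M_\Sigma:h(\mu)+\int\phi\,d\mu>P(\phi)-\delta\right\}.
\]
For $\eps>0$ and a cylinder $Z$, define two subsets of $B$.
\begin{itemize}
\item $T(\eps)$ consists of those $\phi$ for which there are $\delta>0$ and a finite $F\subset V$ such that $\mu([F])>1-\eps$ for all $\mu\in\M(\phi,\delta)$.
\item $U(Z,\eps)$ consists of those $\phi$ for which there is $\delta>0$ such that $|\mu(Z)-\mu'(Z)|<\eps$ for all $\mu,\mu'\in\M(\phi,\delta)$.
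\end{itemize}
Both sets are open, since $\M(\phi',\delta/2)\subset\M(\phi,\delta)$ when $\|\phi-\phi'\|\le\delta/4$.

To see that $T(\eps)$ is dense, fix $\phi\in B$ and $t>0$. Every probability measure gives $[F]$ almost full mass when $F$ is large. So there is a finite $F$ such that $\phi'=\phi+t\one_{[F]}$ satisfies $P(\phi')>P(\phi)+t-t\eps/2$. For $\mu\in\M(\phi',t\eps/2)$ we then have
\[
P(\phi)+t\mu([F])\ge h(\mu)+\int\phi'\,d\mu>P(\phi)+t-t\eps.
\]
Thus $\phi'\in T(\eps)$, and $\|\phi'-\phi\|\le t$.

To see that $U(Z,\eps)$ is dense, note that the convex function $t\mapsto P(\phi+t\one_Z)$ is differentiable at some $t$ arbitrarily close to $0$. Let $\alpha$ be its derivative there, and put $\phi'=\phi+t\one_Z$. For $\tau>0$ and $\mu\in\M(\phi',\tau^2)$,
\[
\pm\tau\mu(Z)\le P(\phi'\pm\tau\one_Z)-P(\phi')+\tau^2=\pm\tau\alpha+o(\tau).
\]
Taking $\tau$ small shows that $\phi'\in U(Z,\eps)$.

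By Baire's theorem, the intersection of the countably many sets $T(1/j)$ and $U(Z,1/j)$ is a dense $G_\delta$ set. Let $\phi$ belong to it. Call a sequence in $\M_\Sigma$ \emph{maximising} if $h(\mu_n)+\int\phi\,d\mu_n\to P(\phi)$. For such a sequence the distributions of $x_0$ are tight, so by invariance the sequence is tight in $\Sigma$. Moreover $\mu_n(Z)$ converges for every cylinder $Z$, to a limit which does not depend on the sequence. By Prokhorov's theorem, all maximising sequences converge in the weak* topology of $\Sigma$ to one measure $\mu_\phi\in\M_\Sigma$.

On a finite entropy transitive CMS the entropy map is upper semi-continuous in this topology \cite[Theorem 8.1]{ITV}, so $\mu_\phi$ is an equilibrium measure. It is the only one, because any equilibrium measure gives a constant maximising sequence.

Finally, let $\psi\in B$, and for $t\ne0$ choose $\mu_t\in\M(\phi+t\psi,t^2)$. Then
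\[
t\int\psi\,d\mu_\phi\le P(\phi+t\psi)-P(\phi)\le t\int\psi\,d\mu_t+t^2.
\]
Since $\mu_t\in\M(\phi,t^2+2|t|\|\psi\|)$, we have $\mu_t\to\mu_\phi$ as $t\to0$. Hence $P$ is Gateaux differentiable at $\phi$, with derivative $\psi\mapsto\int\psi\,d\mu_\phi$.
\end{proof}

\section{Examples}

All the shifts in this section are topologically mixing.

\subsection{Equal entropies, different pressures}\label{ssec:bd}

Let $V=\N$, with $u\to v$ if and only if $|u-v|\le1$. The entropy is $\log3$. In \cite[Section 6.5]{IT} this shift is shown to be interior rich for a metric which separates even from odd vertices. Take instead the metric \eqref{eq:rhoc}, where $c:\N\to\Z/3\Z$ is reduction modulo $3$. Then $\Lambda$ is the full shift on $\Z/3\Z$, so $\htop(\bar\Sigma)=\htop(\Sigma)$.

The function $\phi(x)=x_1-x_0\in\{-1,0,1\}$ is determined by $c(x_0)$ and $c(x_1)$, and so belongs to $UC_d(\Sigma)$. It sums to zero along every loop. On $\Lambda$, on the other hand, its successive values can be chosen freely. Therefore
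\[
P_\Sigma(t\phi)=\log3\quad\text{and}\quad P_{\bar\Sigma}(t\phi)=\log(e^{-t}+1+e^t),
\]
and these differ for every $t\ne0$.

\subsection{Two systems bounded by a circle}

Let $V=\Z^2$, with $u\to v$ if and only if $|u-v|\le1$, and let
\[
\rho(u,v)=\frac12\left|\frac u{1+|u|}-\frac v{1+|v|}\right|.
\]
Then $\bd V$ is a circle. Outside any finite set there are paths of diameter greater than $1/2$, so $V$ is not sectorially arranged. But the edges are short and the graph is symmetric, so \eqref{eq:main} holds by Corollary~\ref{cor:short}.

In \cite[Section 6.4]{IT} a loop system is placed in the unit disc. The base vertex is at the origin, and the other vertices of each simple loop are equally spaced, in order, around a circle centred there. The radii increase to $1$. Assume that the number of simple loops grows at most exponentially with their length, so that the entropy is finite. Again the edges are short and $\bd V$ is a circle. However, the mean position of every loop lies in the closed disc of radius $1/2$, so (L) fails and $\Delta(\rho)=\infty$. Thus the conjecture can fail even when the boundary system consists of fixed points.

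\subsection{Every finite defect occurs}

Consider the renewal shift, with edges $1\to n$ and $n+1\to n$ for $n\in\N$. Let $T$ be a minimal, uniquely ergodic homeomorphism of a compact metric space $K$, and fix $y\in K$. Use the metric \eqref{eq:rhoc} with $c(n)=T^{-n}y$. Then $\Lambda=\{(z,Tz,T^2z,\ldots):z\in K\}$ is conjugate to $T$. Let $\nu$ be its invariant measure.

The periodic measures of the loops $1,n,n-1,\ldots,2$ can only accumulate in $\M_\Lambda$, so they converge to $\nu$, and $\hl(\nu)\ge0$. A loop at $1$ is determined by the times at which it visits $1$, and these times have small frequency if its periodic measure is near $\nu$. Hence $\hl(\nu)=0$, and \eqref{eq:defect} gives
\[
\Delta(\rho)=\htop(T).
\]
By \cite{Gr} this can be any number in $[0,\infty)$. In particular \eqref{eq:main} holds for every such $T$ of zero entropy, for instance an irrational rotation.

\subsection{A shift for which only one compactification works}

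Let $V=\N$, with edges $n\to n+1$, and $n\to m$ for $1\le m\le\lceil n/2\rceil$. A loop at $1$ of length $n$ is determined by the non-negative integers $t_i=1+x_i-x_{i+1}$, $0\le i<n$, whose sum is $n$. So the entropy is at most $\log4$.

Let $\rho$ be any totally bounded metric. Given $\xi_0,\ldots,\xi_{n-1}\in\bd V$, choose vertices $v_i$ near $\xi_i$ in reverse order, with $v_i\ge2v_{i+1}$. They form a path, so $\Lambda=(\bd V)^{\N_0}$.

Now let $N\ge4$, and consider a loop of length $n$ with fewer than $n/N$ entries in $\{1,\ldots,2N\}$. If $x_i>2N$ and $t_i\ne0$, then $t_i>N$. So at most $2n/N$ of the $t_i$ are non-zero, and there are at most $e^{2nH(2/N)}$ such loops. Letting $N\to\infty$ gives $\hl\le0$ on $\M_\Lambda$, and so $\Delta(\rho)\ge\log\#\bd V$. If $\bd V$ is a single point then (S) holds. Hence, on this shift, \eqref{eq:main} holds if and only if $\bd V$ is a single point.

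\end{document}
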